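\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}

\begin{document}

\title{Measurable selectors in the Schur-Horn theorem for self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measurable fields of self-adjoint operators, bounded or not, for which orthonormal bases with a prescribed diagonal can always be selected measurably. The criterion is the measurability of two numbers read off the spectrum. It holds for all fields with finite essential spectra. This extends the measurable Carpenter's Theorem of Bownik and Szyszkowski \cite{bs} and confirms their conjecture on operators with finite spectrum. We also construct a Borel field and a Borel diagonal for which no Borel selector exists.
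\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real or complex Hilbert space with an orthonormal basis $(e_i)_{i\in\N}$. By a theorem of Kadison \cite{k1,k2}, a sequence $(d_i)$ in $[0,1]$ is the diagonal of a projection exactly when the sums $a=\sum_{d_i\le 1/2}d_i$ and $b=\sum_{d_i>1/2}(1-d_i)$ satisfy $a+b=\infty$ or $a-b\in\Z$. Bownik and Szyszkowski \cite{bs} proved that the projection can be made to depend measurably on the sequence.

\begin{theorem}[Bownik, Szyszkowski]\label{BS}
If measurable functions $f_i:X\to[0,1]$, $i\in\N$, satisfy Kadison's condition at each point of a measurable space $X$, then they form the diagonal of a measurable field of projections on $X$.
\end{theorem}

No measure appears in this statement, and no null set is discarded. The paper \cite{bs} deduces Carpenter's Theorem for von Neumann algebras of type I$_\infty$, and it ends with the conjecture that the same can be done for fields of operators with finite spectrum. We study the question for arbitrary self-adjoint operators.

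\begin{definition}
Let $T$ be a self-adjoint operator on $H$, possibly unbounded, with spectral measure $E=E_T$. An orthonormal sequence $(u_i)$ has \emph{diagonal} $d=(d_i)$ if each probability measure $\langle E(\cdot)u_i,u_i\rangle$ has a finite mean, equal to $d_i$. For $u_i$ in the domain of $T$ this says that $\langle Tu_i,u_i\rangle=d_i$. The set of diagonals of orthonormal bases is denoted by $\D(T)$. A field $T(\omega)$, $\omega\in X$, is \emph{measurable} if $\omega\mapsto\langle E_{T(\omega)}(B)u,v\rangle$ is measurable for all Borel sets $B\subset\R$ and all $u,v\in H$. For bounded operators this is weak measurability.
\end{definition}

\begin{problem}\label{prob}
Suppose that $T$ and $f=(f_i)_{i\in\N}$ are measurable, and $f(\omega)\in\D(T(\omega))$ for every $\omega\in X$. Is there a measurable field of unitaries $U$ such that $U^*TU$ has diagonal $f$ in the basis $(e_i)$?
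\end{problem}

For matrices a positive answer is due to Benac, Massey, and Stojanoff \cite[Theorem 5.1]{bms}. Continuous versions on an interval were obtained by Tam \cite{tam} for matrices, and by M\"uller and Tomilov \cite{mt2} for certain operator functions. The set $\D(T)$ itself has been described for operators with finite spectrum \cite{bj0} and for compact operators \cite{kw,lw,bj1,bj3}. For general bounded $T$, Bownik and Jasper \cite{bj2} describe it up to the so-called kernel problem, which concerns eigenvalues at the ends of the essential spectrum $\sigma_e(T)$.

The answer to Problem \ref{prob} turns out to depend on the order structure of the spectrum. Define $s_\pm(T)\in[-\infty,\infty]$ by $s_+(T)=-s_-(-T)$ and
\[
s_-(T)=\sup\left\{t\in\R:\begin{array}{l}\sigma(T)\cap(-\infty,t)\text{ is well ordered and contains}\\ \text{no eigenvalue of infinite multiplicity}\end{array}\right\}.
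\]
Let $\sigma_r(T)$ be the set of all $\gamma$ such that $E([\gamma,\gamma+\eps))$ has infinite rank for every $\eps>0$. If $T$ is bounded below, then $s_-(T)=\min\sigma_r(T)$, where $\min\emptyset=\infty$. Otherwise $s_-(T)=-\infty$. Here is the main theorem.

\begin{theorem}\label{main}
For a measurable field $T$ of self-adjoint operators on a measurable space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item The functions $\omega\mapsto s_-(T(\omega))$ and $\omega\mapsto s_+(T(\omega))$ are measurable.
\item For every measurable $f:X\to\R^\N$ there is a measurable field of unitaries $U$ such that $U(\omega)^*T(\omega)U(\omega)$ has diagonal $f(\omega)$ whenever $f(\omega)\in\D(T(\omega))$.
\item For every measurable $f:X\to\R^\N$ the set $\{\omega: f(\omega)\in\D(T(\omega))\}$ is measurable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cases}
Conditions (i)--(iii) hold in each of the following situations:
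\begin{enumerate}[(a)]
\item every $T(\omega)$ has finite essential spectrum, as happens for operators with finite spectrum, compact operators, and operators with compact resolvent;
\item the field $T$ is constant;
\item no $T(\omega)$ has an eigenvalue of finite multiplicity;
\item the $\sigma$-algebra of $X$ is complete for some $\sigma$-finite measure.
\end{enumerate}
\end{corollary}

Given Kadison's theorem, Theorem \ref{BS} is the instance of (a) in which $T(\omega)$ is a coordinate projection of rank $\sum f_i(\omega)$ and nullity $\sum(1-f_i(\omega))$. Without a hypothesis on $T$ the answer to Problem \ref{prob} is negative, even on the unit interval.

\begin{theorem}\label{counter}
There are a Borel field $T$ on $[0,1]$ with $0\le T\le 2$ and a Borel map $f:[0,1]\to[0,1]^\N$ such that $f(\omega)\in\D(T(\omega))$ for all $\omega$, but no Borel field of operators $A(\omega)$ unitarily equivalent to $T(\omega)$ has diagonal $f$.
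\end{theorem}

The implication (i)$\Rightarrow$(ii) is proved in three stages. In Section \ref{S2} we pass from one diagonal to another by plane rotations, subject to a budget function. Each step is chosen from a countable list, which makes the result measurable. In Section \ref{S3} we find the budget for a class of pairs $(T,d)$ that we call primitive. A compactness argument lets us do this without solving the kernel problem. In Section \ref{S4} we cut an arbitrary pair into primitive and finite dimensional pieces, and only there are $s_\pm$ needed. The converse and Theorem \ref{counter} are shown in Section \ref{S5}. Section \ref{S6} contains the proof of Corollary \ref{cases} and other consequences.

Several ideas come from the work of Bownik and Jasper. The budget is a form of their majorization function, and the conditions we impose on it are modeled on those in \cite{bj1,bj2} and on the Blaschke condition of M\"uller and Tomilov \cite{mt}. Accordingly, for a single bounded operator Section \ref{S2} overlaps with the sufficiency results of those papers. Excesses and decoupling are taken from \cite{bj1,bj2}, and our cutting is related to the recursive pruning in \cite{bj2}. Diagonal-to-diagonal arguments were introduced by Bownik, Jasper, and Siudeja \cite{bjs}. Compressing away basis vectors that see the kernel is also the starting point of the necessity proof in \cite{bj3}. Our proofs do not depend on the results of these papers.

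We use freely that spectral projections, their ranks, compressions, isolated eigenvalues, and the Gram-Schmidt process are measurable in the data. So are the nearest points of $\sigma(T)$ or $\sigma_e(T)$ on either side of a given number. Self-adjoint operators form a standard Borel space by means of the map $T\mapsto T(1+T^2)^{-1/2}$. We need one selection theorem \cite[Theorem 18.18]{kec}.

\begin{theorem}[Arsenin, Kunugui]\label{AK}
Let $X$ be a standard Borel space and $Y$ a Polish space. If $B\subset X\times Y$ is Borel and all sections $B_\omega$ are $\sigma$-compact, then $\{\omega:B_\omega\ne\emptyset\}$ is Borel, and there is a Borel map $g$ on this set with $g(\omega)\in B_\omega$.
\end{theorem}

An \emph{attempt} is a sequence of measurable maps $u_i:X\to H$. At points where a construction breaks down we put $u_i=0$. An attempt \emph{succeeds} at $\omega$ if $(u_i(\omega))$ is an orthonormal basis with the prescribed diagonal. Success is a measurable condition, so countably many attempts merge into one which succeeds wherever any of them does. Thus \emph{we may always guess a parameter from a fixed countable set}. The argument $\omega$ is usually omitted.

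\section{Diagonal-to-diagonal case}\label{S2}

Let $\lambda$ and $d$ be countably infinite families of real numbers. A \emph{cluster point} of a family is a point of $[-\infty,\infty]$ whose every neighborhood contains infinitely many terms, counted with multiplicity. Let $\alpha\le\beta$ be the extreme cluster points of $\lambda$. Those of $\alpha,\beta$ which are finite are called \emph{critical points}, and the components of their complement in $\R$ are called \emph{zones}.

Let $\delta:\R\to[0,\infty]$ be lower semicontinuous. A zone is \emph{regular} if it contains no cluster point of $\lambda$ or $d$, and on this zone $\delta$ is finite, continuous, piecewise linear with integer slopes, and satisfies
\begin{equation}\label{jump}
\delta'(t+)-\delta'(t-)=\#\{j:\lambda_j=t\}-\#\{i:d_i=t\}.
\end{equation}

\begin{definition}\label{adm}
The triple $(\lambda,d,\delta)$ is \emph{admissible} if the following hold.
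\begin{enumerate}
\item[(A1)] $\delta$ vanishes near $-\infty$ if $\alpha>-\infty$, and near $\infty$ if $\beta<\infty$.
\item[(A2)] The triple is of one of two types.

\noindent\emph{Finite type:} all zones are regular, and $\alpha,\beta$ are cluster points of $d$.

\noindent\emph{Infinite type:} $\alpha<\beta$, $\delta=\infty$ on $(\alpha,\beta)$, and the other zones are regular. Moreover, either $\delta(\gamma)=\infty$ at a critical point $\gamma$ which is a cluster point of $d$, or
\begin{equation}\label{bla}
\sum_{\alpha<d_i<\beta}\min(1,d_i-\alpha,\beta-d_i)=\infty.
\end{equation}
\item[(A3)] Let a critical point $\gamma$ be an endpoint of a regular zone $G$. If the terms $d_i\in G$ lying in some neighborhood of $\gamma$ satisfy $\sum|d_i-\gamma|<\infty$, then $\delta(t)\to\delta(\gamma)$ as $t\to\gamma$ in $G$.
\item[(A4)] If $\delta(\gamma)=0$ at a critical point $\gamma$, then $\gamma\in\{\inf\lambda,\sup\lambda\}$ and $\gamma$ is not a term of $d$. If in addition $\gamma$ is a term of $\lambda$, then $\delta(t)/|t-\gamma|\to\infty$ as $t\to\gamma$ in $(\inf\lambda,\sup\lambda)$.
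\end{enumerate}
\end{definition}

The goal of this section is the following result.

\begin{theorem}\label{d2d}
Let $T$ be a measurable field, and let $(g_j)$ be a measurable orthonormal sequence in the domain of $T$ with diagonal $\lambda$. Let $d:X\to\R^\N$ be measurable. Let $\delta$ be a field of functions whose values at rational points and at critical points are measurable. Then there are measurable maps $u_i:X\to H$ such that, wherever $(\lambda,d,\delta)$ is admissible, $(u_i)$ is an orthonormal basis of $\overline{\spa}\{g_j\}$ with diagonal $d$.
\end{theorem}

Fix an admissible triple, and let $\Lambda$ be the closure in $\R$ of the set of terms of $\lambda$. On each component of $\R\setminus\Lambda$ the function $\delta$ is either identically infinite or concave with integer slopes. By (A1) and semicontinuity, $\delta=0$ outside $(\inf\lambda,\sup\lambda)$. Hence $d$ lies in $[\inf\lambda,\sup\lambda]$, and its cluster points lie in $[\alpha,\beta]$. All our notions are symmetric under the reflection $t\mapsto-t$.

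We modify triples by the following moves. Let $x,z$ be terms of $\lambda$, and let $y$ be a number strictly between them. The \emph{rotation} $(x,y,z)$ replaces $z$ by $y$ and $x$ by $x'=x+z-y$, and subtracts from $\delta$ the \emph{cost}
\[
\tau(t)=(x-t)_++(z-t)_+-(y-t)_+-(x'-t)_+.
\]
For $x<z$ we have $\tau(t)=\min(t-x,\,z-t,\,y-x,\,z-y)_+$. A \emph{cancellation} deletes a term of $\lambda$ together with an equal term of $d$. If $y$ is a term of $d$, then the \emph{strike} $(x,y,z)$ is the rotation $(x,y,z)$ followed by the cancellation of $y$. Its \emph{weight} is $(z-y)/(z-x)$.

A function $\psi\ge0$ \emph{fits} at $t$ if $\psi(t)\le\delta(t)$, with strict inequality when $\psi(t)>0$ and $t$ is a critical point in $[\inf d,\sup d]$. A rotation or a strike is \emph{legal} if its cost fits everywhere. Cancellations are always legal.

\begin{lemma}
Legal moves preserve admissibility.
\end{lemma}

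\begin{proof}
The points $\alpha,\beta$ do not change, and (A1)--(A3) are clearly preserved. If $\delta(\gamma)=0$ before the move, then (A4) persists, since the cost is Lipschitz and new terms lie strictly between old ones. If $\delta(\gamma)$ becomes zero, then $\gamma\notin[\inf d,\sup d]$, say $\gamma<\inf d$. The type is then infinite and $\gamma=\alpha$. The new triple satisfies $\delta(t)=\sum_j(t-\lambda_j)_+$ for $t<\alpha$. By (A3) this tends to $0$ as $t\uparrow\alpha$. Hence $\alpha=\inf\lambda$, and (A4) holds.
\end{proof}

\begin{lemma}\label{land}
Let $h>0$ and $q>\inf\lambda$. Suppose that $q\in\Lambda$ or $\delta(q)\ge h$, and put $z_0=\min(\Lambda\cap[q,\infty))$. Then there are terms $z$ of $\lambda$ arbitrarily close to $z_0$ such that $\min(h,z-t)_+$ fits on $[q,\infty)$.
\end{lemma}

\begin{proof}
The interval $[q,z_0)$ contains no critical points, and on it
\[
\delta(t)\ge\min(h,\ \delta(z_0)+z_0-t).
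\]
Indeed, suppose that $\delta$ is finite there, and hence concave. If $\delta'(t+)\ge0$, then $\delta(t)\ge\delta(q)\ge h$. Otherwise all slopes on $(t,z_0)$ are at most $-1$, and $\delta(z_0-)\ge\delta(z_0)$.

If $\delta(z_0)>0$, then by semicontinuity every term close enough to $z_0$ works. If $\delta(z_0)=0$, then every term $z\le z_0$ works. Such terms exist arbitrarily close to $z_0$. For if $z_0$ is not a term, then it is critical, and $z_0=\sup\lambda$ by (A4).
\end{proof}

\begin{lemma}\label{one}
Any given term $y$ of $d$ can be removed by a cancellation or a legal strike.
\end{lemma}

\begin{proof}
Assume that $y$ is not a term of $\lambda$. If $y\in\Lambda$, then $y$ lies in no regular zone, and $\delta(y)>0$ by (A2) and (A4). Choose $h>0$ with $\delta>h$ on $[y-h,y+h]$. By symmetry we may assume that there is a term $x\in(y-h,y)$. Lemma \ref{land} with $q=y+h$ gives $z>y$ such that the strike $(x,y,z)$ is legal.

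Otherwise $y$ lies in a bounded component $(x_0,z_0)$ of $\R\setminus\Lambda$. There $\delta$ is infinite, or it is concave and its slope drops at $y$. In the latter case we may assume by symmetry that $\delta'(y-)\ge1$. In both cases $\delta(t)\ge\delta(x_0)+t-x_0$ on $[x_0,y]$. If $x_0$ is a term of $\lambda$, let $x=x_0$. If not, it is a limit of terms from the left, so $\delta(x_0)>0$ by (A2) and (A4), and we take a term $x<x_0$ close to $x_0$. Then $(t-x)_+$ fits on $(-\infty,y]$. Now apply Lemma \ref{land} with $q=y$ and $h=y-x$.
\end{proof}

The next lemma is responsible for the completeness of our bases.

\begin{lemma}\label{two}
Assume that every critical point in $[\inf d,\sup d]$ is a cluster point of $d$. Let $x$ be a term of $\lambda$ which is not a term of $d$. Then there is a finite legal sequence of moves consisting of strikes $(x_n,y_n,z_n)$ of total weight at least $1/25$, where $x_0=x$ and $x_{n+1}=x_n'$, and of at most one rotation, which does not involve the current term $x_n$.
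\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $x$ is a cluster point of $d$, say from the right. There is $q>x$ with $\delta(t)>t-x$ on $(x,q]$. This follows from semicontinuity if $\delta(x)>0$, and from (A4) if $\delta(x)=0$. Lemma \ref{land} with $h=q-x$ gives $z>x+h/2$. For a term $y\in(x,x+h/4)$ of $d$, the strike $(x,y,z)$ is legal and has weight at least $1/2$. From now on $x$ is outside the closure of $d$.

\emph{Step 2.} For $x<\beta$ consider the condition
\begin{equation}\label{R}
\sum_{x<d_i<\beta}\min(1,\beta-d_i)=\infty,\quad\text{or $\beta$ is a finite cluster point of $d$ and $\delta(\beta)=\infty$.}
\end{equation}
We say that $x$ \emph{points right} if either $x$ is in a regular zone and $\delta'(x+)\ge1$, or the type is infinite, $\alpha\le x<\beta$, and \eqref{R} holds. By \eqref{jump} and (A2), we may assume after a reflection that $x$ points right. Note also that by (A2),
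\begin{equation}\label{cross}
\text{if $x<\alpha$ and $\alpha$ is not a cluster point of $d$, then the type is infinite and \eqref{R} holds.}
\end{equation}
We claim that
\begin{equation}\label{I}
\delta(t)\ge\varphi(t):=t-x-\sum_{x<d_i<t}(t-d_i)\qquad\text{for all }t\ge x.
\end{equation}
In the infinite type, \eqref{R} implies \eqref{I} for $t>\max(x,\alpha)$, because then $\delta(t)=\infty$ or $\varphi(t)=-\infty$. So let $x$ be in a regular zone with right endpoint $\gamma$. On $[x,\gamma)$ the function $\delta-\varphi$ is convex, and its initial value and slope are nonnegative. Thus \eqref{I} holds there. If $\gamma$ is finite, then \eqref{I} holds at $\gamma$ by (A3). For $t>\gamma$ we have $\varphi(t)=-\infty$ if $\gamma$ is a cluster point of $d$. If it is not, then $\gamma=\alpha$ and \eqref{cross} applies. This proves \eqref{I}.

Some term of $d$ exceeds $x$. For $\beta<\infty$ this follows from \eqref{I} and (A1), and for $\beta=\infty$ from (A2), \eqref{R}, and \eqref{cross}.

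\emph{Step 3.} Let $p=\inf\{d_i:d_i>x\}$ and $L=p-x>0$. By \eqref{I}, $\delta(t)\ge t-x$ on $[x,p]$. Let $q$ be the largest number in $(p,p+L]$ such that $\delta>L/2$ on $[p,q)$. If $q\notin\Lambda$, then $\delta(q)\ge L/2$ by continuity. Using Lemma \ref{land} with $h=L/2$, choose a term $z$ of $\lambda$ and a term $y$ of $d$ such that
\[
p\le y<p+L/100,\qquad z-y>(q-p)/2,
\]
with $y=p$ if $p$ is a term of $d$, and such that
\[
\psi(t)=\min(t-x,\ L/2,\ z-t)_+
\]
fits everywhere. No strict inequality is required on $(x,p)$, since $d$ has no cluster points there. We distinguish three cases.

\emph{Case 1: $z>p+L/2$, and $\lambda$ has a term $w$ with $|w-p|<L/16$.} Pick a rational $m\in(p+L/10,p+L/8)$. Perform the rotation $(w,m,z)$ and then the strike $(x,y,m)$. Each cost is at most $\psi$. Both are nonzero only on $[w,m]$, where their sum is at most $m-w<3L/16<\psi$. So the moves are legal. The weight is $(m-y)/(m-x)>1/25$, and we are done.

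\emph{Case 2: $z>p+L/2$, and there is no such $w$.} Either $y=p$, or $p$ is a cluster point of $d$ and $\delta=\infty$ on $[p,y]$. Hence $(t-x)_+$ fits on $(-\infty,y]$. Lemma \ref{land}, applied at the point $y$ with $h=y-x$, gives a legal strike $(x,y,\tilde z)$ with $\tilde z>p+0.06L$. Its weight exceeds $0.05/1.06>1/25$, and we are done.

\emph{Case 3: $z\le p+L/2$.} The strike $(x,y,z)$ costs at most $\psi$, and we perform it. Then $x<x'\le x+L/2<p$, so $x'$ is outside the closure of $d$. Moreover, $x'$ points right. Indeed, if $x$ and $x'$ are in the same regular zone, then the old $\delta$ is convex up to and slightly beyond $x'$, and the cost is constant on $[x',y]$. Otherwise $x'\ge\alpha$, and \eqref{R} holds for $x$, by definition or by \eqref{cross}. Then $x'<p\le\beta$, and \eqref{R} holds for $x'$. We repeat Step 3 with $x'$.

\emph{Step 4.} Suppose that Case 3 occurs forever and that the weights satisfy $\sum s_n\le1/25$. Index all quantities by the round $n$. We have
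\begin{equation}\label{steps}
x_{n+1}-x_n=z_n-y_n\le\tfrac32s_nL_n,\qquad q_n-p_n<\min(L_n,3s_nL_n).
\end{equation}
In particular $\delta_n(q_n)\le L_n/2$, by the maximality of $q_n$. The sequence $(p_n)$ is nondecreasing, so $L_{n+1}\ge(1-\frac32s_n)L_n$ and $\inf L_n>0$.

We claim that $p_m<q_n$ for all $m\ge n$. If $m$ is the first exception, then $L_k<2L_n$ for $n\le k<m$, and so $x_m-x_n\le3L_n/25$. Since $q_n\in[x_m,p_m]$, we get the contradiction
\[
\delta_n(q_n)\ge\delta_m(q_n)\ge q_n-x_m>L_n/2.
\]
Hence $p_n\to\gamma$, where $p_n\le\gamma\le q_n$ for all $n$, and $L_n\to L\in(0,\infty)$. By \eqref{steps}, $q_n\to\gamma$ and $\sum(\gamma-p_n)<\infty$. Each term of $d$ in $(x_n,\gamma)$ which is still present in round $n$ is some $y_k$, $k\ge n$. Therefore \eqref{I} gives
\[
\delta_n(\gamma)\ge\gamma-x_n-\sum_{k\ge n}(\gamma-p_k)\longrightarrow L.
\]
By \eqref{steps} the series of costs converges uniformly, so $\delta_\infty=\lim\delta_n$ is lower semicontinuous. But $\delta_\infty(\gamma)\ge L$, while $\delta_\infty(q_n)\le L_n/2$. This contradiction ends the proof.
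\end{proof}

Rotations are carried out on vectors as follows.

\begin{lemma}\label{plane}
Let $g,g'$ be orthonormal vectors in the domain of $T$ with diagonal $(x,z)$. Let $y$ be strictly between $x$ and $z$, and put $s=(z-y)/(z-x)$. Then exactly two vectors $u_\pm=\cos\theta_\pm\,g+\sin\theta_\pm\,g'$ with $|\theta_\pm|<\pi/2$ satisfy $\langle Tu_\pm,u_\pm\rangle=y$, and
\[
\max_\pm|\langle v,u_\pm\rangle|^2\ge s|\langle v,g\rangle|^2\qquad\text{for all }v\in H.
\]
\end{lemma}

\begin{proof}
The numbers $\tan\theta_\pm$ are the roots of $(z-y)r^2+2\operatorname{Re}\langle Tg,g'\rangle r+x-y$, and they have opposite signs. Hence some convex combination $Q$ of the projections onto $u_+$ and $u_-$ is diagonal in the basis $g,g'$. From $\tr Q=1$ and $\tr TQ=y$ we find that its entries are $s$ and $1-s$. Thus $\langle Qv,v\rangle\ge s|\langle v,g\rangle|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{d2d}]
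Attach $g_j$ to $\lambda_j$. In a rotation $(x,y,z)$, attach to $y$ one of the vectors $u_\pm$ of Lemma \ref{plane}, and attach to $x'$ the vector $-\sin\theta_\pm\,g+\cos\theta_\pm\,g'$. When $d_i$ is cancelled, the vector attached to the deleted term of $\lambda$ becomes $u_i$. At all times the attached vectors and the $u_i$ defined so far form an orthonormal basis of $\overline{\spa}\{g_j\}$.

Fix a point of $X$ at which the triple is admissible. Let $v$ be one of the original vectors $g_j$, and let $R(v)=\sum|\langle v,g\rangle|^2$, summed over the attached vectors $g$. This quantity never increases. We claim that after any finite legal sequence of moves it can be made arbitrarily small by finitely many more.

If $\alpha$ is critical and is not a cluster point of $d$, then only finitely many $d_i$ are at most $\alpha$, and we remove them by Lemma \ref{one}. We treat $\beta$ likewise. From then on the assumption of Lemma \ref{two} holds. Let $n<\infty$ be the number of nonzero summands in $R(v)$, and let $M\ge R(v)/n$ be the largest one, corresponding to a term $x$. If $x$ is a term of $d$, cancel it. Otherwise apply Lemma \ref{two}, choosing in each strike the better of the two signs. Let $c$ be the resulting decrease of $R(v)$. The summand corresponding to $x_k$ is always at least $M-c$, so Lemma \ref{plane} gives $c\ge(M-c)/25$. In either case $R(v)$ is multiplied by at most $1-\frac1{26n}$. Strikes do not increase $n$, and the single rotation increases it by at most one. The claim follows by iteration, as the harmonic series diverges.

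A move is coded by the indices of the terms involved, a sign, and possibly a rational number. Enumerate all finite strings of codes. At stage $k$ perform the first legal string after which $d_1,\dots,d_k$ have been cancelled and $R(g_j)<1/k$ for $j\le k$. For admissible triples such a string exists, by the claim and Lemma \ref{one}, and legality need only be tested at rational and critical points. With this test the construction is measurable on all of $X$. The sequence $(u_i)$ has the required properties.
\end{proof}

\section{Primitive case}\label{S3}

Let $(u_i)$ be an orthonormal sequence with diagonal $d$, and let $\mu_i=\langle E(\cdot)u_i,u_i\rangle$. Define
\begin{equation}\label{k}
k_i(t)=\int(s-t)_+\,d\mu_i(s)-(d_i-t)_+=\int(t-s)_+\,d\mu_i(s)-(t-d_i)_+,\qquad\Delta=\sum_ik_i.
\end{equation}
Each $k_i$ is nonnegative, $1$-Lipschitz, nondecreasing to the left of $d_i$, and nonincreasing to the right. Its second derivative is $\mu_i$ minus the unit mass at $d_i$. The function $\Delta$ is lower semicontinuous.

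Adjoin $-\infty$ to $\sigma_e(T)$ if $T$ is unbounded below, and $\infty$ if $T$ is unbounded above. In this section $\alpha$ and $\beta$ are the least and the greatest element of the resulting set.

\begin{definition}
A pair $(T,d)$ on an infinite dimensional space is \emph{primitive} if $d$ is the diagonal of an orthonormal sequence $(u_i)$ such that:
\begin{enumerate}
\item[(P1)] either $(u_i)$ is a basis, or $\sigma_e(T)$ meets $(\alpha,\beta)$ and $\{u_i\}^\perp\subset\ran E(\{\alpha,\beta\}\cap\R)$;
\item[(P2)] if $\gamma\in\{\alpha,\beta\}$ is finite and $\Delta(\gamma)=0$, then $\gamma$ is the minimum or the maximum of $\sigma(T)$, and $\gamma$ is not a term of $d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{prim}
Let $T$ and $d$ be Borel on a standard Borel space $X$. Some attempt succeeds at every point where $(T,d)$ is primitive.
\end{theorem}

We first choose a measurable orthonormal basis $(g_j)$. If $\sigma_e(T)$ misses $(\alpha,\beta)$, it consists of eigenvectors. Otherwise we use eigenvectors only for $\ran E(\R\setminus(\alpha,\beta))$. We partition $(\alpha,\beta)$ into bounded intervals $[t_k,t_{k+1})$, $k\in\Z$, and add a basis of each $\ran E([t_k,t_{k+1}))$. The diagonal $\lambda$ of $(g_j)$ has extreme cluster points $\alpha$ and $\beta$, in agreement with Section \ref{S2}.

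\begin{lemma}\label{budget}
There are countably many functions $\delta$, each depending measurably on $(T,d)$, with the following property. If $(T,d)$ is primitive, then one of them satisfies $\delta\ge\Delta$ and makes $(\lambda,d,\delta)$ admissible, with one possible exception: in the finite type, the last clause of (A4) may fail at a critical point $\gamma$ with $0<\dim\ker(T-\gamma)<\infty$. When the type is finite, $(u_i)$ is a basis.
\end{lemma}

\begin{proof}
By (P1), $\sum_i\mu_i(B)=\rank E(B)$ for Borel sets $B$ avoiding $\alpha$ and $\beta$. Hence
\begin{equation}\label{outer}
\Delta(t)=\begin{cases}\tr(T-t)_+-\sum_i(d_i-t)_+,&t>\beta,\\ \tr(t-T)_+-\sum_i(t-d_i)_+,&t<\alpha.\end{cases}
\end{equation}
The traces are finite, and hence so are the sums. We define $\delta$ outside $[\alpha,\beta]$ by \eqref{outer}. Then (A1) holds, the outer zones are regular, and all cluster points of $d$ lie in $[\alpha,\beta]$. At finite $\alpha$ and $\beta$ define the excesses
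\[
\eta_-=\liminf_{t\uparrow\alpha}\Delta(t)\ge\Delta(\alpha),\qquad\eta_+=\liminf_{t\downarrow\beta}\Delta(t)\ge\Delta(\beta).
\]
They depend only on $(T,d)$. The function $\Delta$ satisfies (A3) in the outer zones. Indeed, for $\beta\le t\le t_0$,
\[
k_i(t)\le k_i(\beta)+k_i(t_0)+(d_i-\beta)\mathbf 1_{(\beta,t_0)}(d_i).
\]
We use dominated convergence if $\Delta(\beta)<\infty$, and semicontinuity otherwise. The same applies at $\alpha$.

We also record that
\begin{equation}\label{clus}
\text{if $(u_i)$ is a basis and $\Delta<\infty$ off $\{\alpha,\beta\}$, then $d$ clusters at each critical point $\gamma$.}
\end{equation}
Otherwise, for some small $\eps>0$, all but finitely many $i$ satisfy $|d_i-\gamma|>2\eps$. For such $i$ we have $\eps\mu_i([\gamma-\eps,\gamma+\eps])\le k_i(\gamma-2\eps)+k_i(\gamma+2\eps)$. Summing over $i$ contradicts $\gamma\in\sigma_e(T)$.

\emph{Case 1: $\alpha=\beta$.} Here $(u_i)$ is a basis. If $\alpha$ is finite, put $\delta(\alpha)=\min(\eta_-,\eta_+)$. Since $d_i\to\alpha$, we obtain (A2) with the finite type. Condition (A3) is inherited from $\Delta$.

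\emph{Case 2: $\alpha<\beta$, and either \eqref{bla} holds or $d$ clusters at a critical point with infinite excess.} Put $\delta=\infty$ on $(\alpha,\beta)$, and put $\delta(\alpha)=\eta_-$ and $\delta(\beta)=\eta_+$ at finite endpoints. Then (A2) holds with the infinite type, and so does (A3).

\emph{Case 3: none of the above.} Now $d$ clusters only at critical points. If it clusters at $\alpha$, then $\Delta(\alpha)<\infty$, and the sum over the terms $d_i$ near $\alpha$ satisfies
\[
\sum\int(s-\alpha)_+\,d\mu_i(s)=\sum\big(k_i(\alpha)+(d_i-\alpha)_+\big)<\infty.
\]
The symmetric statement holds at $\beta$. If $\beta=\infty$, then $d_i\to\alpha$ and $\tr(T-\alpha)_+<\infty$, which is absurd. So $\beta$, and likewise $\alpha$, is finite, and $T$ is bounded. Since $k_i(t)\le\int(s-\alpha)_+\,d\mu_i$ for $t\ge\alpha$, and symmetrically for $t\le\beta$, the series $\sum k_i$ converges uniformly on $[\alpha,\beta]$. Taking second derivatives shows that $\sum\mu_i$ is locally finite on $(\alpha,\beta)$ and that $\Delta$ satisfies \eqref{jump} there. Thus $\sigma_e(T)=\{\alpha,\beta\}$, and $(u_i)$ is a basis. By \eqref{clus}, $d$ clusters at both $\alpha$ and $\beta$, and so $\eta_\pm<\infty$.

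To see that the slopes are integers, let $T_N$ be the compression of $T$ to $\spa\{u_1,\dots,u_N\}$, and put
\begin{equation}\label{DN}
\Delta_N(t)=\tr(t-T_N)_+-\sum_{i\le N}(t-d_i)_+.
\end{equation}
Jensen's inequality in an eigenbasis of $T_N$ gives $\Delta_N\le\sum_{i\le N}k_i\le\Delta$. On the other hand, $\Delta_N$ is the sum of the functions \eqref{k} formed for $T_N$, and these converge to $k_i$ because $T_N\to T$ strongly. By Fatou's lemma $\Delta_N\to\Delta$. On an interval free of terms of $d$ the functions $\Delta_N$ are convex, so their one-sided derivatives converge to $\Delta'$ wherever the latter exists. These derivatives are integers.

Let $\delta=\Delta+c$ on $[\alpha,\beta]$, where $c=\min(\eta_--\Delta(\alpha),\eta_+-\Delta(\beta))\ge0$. Then $\delta$ is lower semicontinuous, and (A2) holds with the finite type. So does (A3), since $c=0$ whenever its hypothesis holds in an outer zone. On $[\alpha,\beta]$ the continuous function $\delta$ is determined by \eqref{jump}, by its integer right slope at the midpoint, and by one of the equations $\delta(\alpha)=\eta_-$, $\delta(\beta)=\eta_+$. This leaves countably many measurable candidates.

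In every case $\delta\ge\Delta$, so (P2) gives the first part of (A4). Let, say, $\gamma=\min\sigma(T)$ and $\delta(\gamma)=0$. The last clause of (A4) is trivial in the infinite type. In general, as $t\downarrow\gamma$,
\begin{equation}\label{ratio}
\frac{\delta(t)}{t-\gamma}\ge\sum_{d_i>t}\mu_i(\{\gamma\})\longrightarrow\sum_i\mu_i(\{\gamma\}).
\end{equation}
In the finite type the limit equals $\dim\ker(T-\gamma)$. This proves the lemma.
\end{proof}

It remains to remove a finite dimensional kernel. We write $B_W$ for the compression of $B$ to $W$, and $n_\pm(B)$ for the dimensions of the positive and negative spectral subspaces of $B$. Let $B$ be bounded and self-adjoint, let $\dim W<\infty$, and let $B$ and $B_{W^\perp}$ be invertible. Then $(B^{-1})_W$ is the inverse of the Schur complement of $B_{W^\perp}$, and hence
\begin{equation}\label{inertia}
n_\pm(B)=n_\pm(B_{W^\perp})+n_\pm\big((B^{-1})_W\big).
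\end{equation}

Suppose that the exception in Lemma \ref{budget} occurs at $\gamma$. Then $T$ is bounded. After a translation and a reflection, $\gamma=0=\min\sigma(T)$, all $d_i>0$, and positive eigenvalues accumulate at $0$. Consider rationals $0<r<R$ such that $r\notin\sigma(T)$, $\delta>0$ on $(0,R]$, and $2R<\beta$ if $\beta>0$. By \eqref{ratio} all small $R$ qualify. Let
\[
H_0=\ran E([0,r]),\qquad F=\ran E((r,R)),\qquad S=T|_{H_0\oplus F}.
\]
The operator $S$ is compact and positive, and $\dim F<\infty$. For a contraction $Y:F\to H_0$ and $s\in(0,r)\setminus\sigma(T)$ define an operator on $F$ by
\[
G_Y(s)=(S-s)^{-1}|_F+Y^*(S-s)^{-1}Y.
\]
Call $Y$ \emph{good} if $Y^*$ is injective on $\ker T$ and
\begin{equation}\label{good}
\int_0^tn_-(G_Y(s))\,ds\le\delta(t)\qquad\text{for all rational }t\in(0,r].
\end{equation}

\begin{lemma}\label{kernel}
The good contractions form a $\sigma$-compact set in the weak operator topology. This set is nonempty for some $r$ and $R$.
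\end{lemma}

\begin{proof}
The operator $(S-s)^{-1}$ differs from $-1/s$ by a compact operator. Hence $\langle G_Y(s)v,v\rangle$ is jointly upper semicontinuous in $Y$ and $v\in F$, and $n_-(G_Y(s))$ is lower semicontinuous in $Y$. By Fatou's lemma, \eqref{good} defines a compact metrizable set of contractions. Injectivity of $Y^*$ on $\ker T$ is an open condition, as $\ker T$ and $F$ are finite dimensional. This proves the first assertion.

Choose $n$ such that the projection onto $V=\spa\{u_1,\dots,u_n\}$ is injective on $\ker T$. Take $R<\min(d_1,\dots,d_n)$, and take $r$ so small that $\dim F\ge n$. For $N>n$ let $T_N'$ be the compression of $T$ to $\spa\{u_{n+1},\dots,u_N\}$. Put
\[
G_N(s)=((T_N-s)^{-1})_V,\qquad G(s)=((T-s)^{-1})_V.
\]
For $0<t\le r$, the bound $\Delta_N\le\Delta$ for \eqref{DN}, Jensen's inequality, and \eqref{inertia} give
\[
\delta(t)\ge\Delta_N(t)\ge\tr(t-T_N)_+-\tr(t-T_N')_+=\int_0^tn_-(G_N(s))\,ds.
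\]

We claim that $G_N\to G$ in measure on $(0,r)$. Let $\nu_N$ and $\nu$ be the spectral measures of a vector $v\in V$ for $T_N$ and $T$. Then $\nu_N\to\nu$ weakly. Given a compact interval $C$ disjoint from $\sigma(T)$, take a continuous $\chi:\R\to[0,1]$ equal to $1$ near $C$ and to $0$ on $\sigma(T)$. The Cauchy transforms of $(1-\chi)\nu_N$ converge on $C$ to that of $\nu$. The measures $\chi\nu_N$ are finitely supported, and their masses tend to $0$. By Boole's identity, the Cauchy transform of such a measure of mass $m$ exceeds $\eps$ in modulus on a set of length $2m/\eps$. The claim follows by polarization, since $\sigma(T)$ is countable.

Passing to an a.e.\ convergent subsequence and applying Fatou's lemma, we obtain $\int_0^tn_-(G(s))\,ds\le\delta(t)$. Let $J:F\to V$ be a surjective contraction, and let $Y=\theta E([0,r])J$, where $0<\theta\le1$ and $\theta^2R\le\operatorname{dist}(r,\sigma(T))$. For $s\in(0,r)\setminus\sigma(T)$,
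\[
(S-s)^{-1}|_F\ge1/R\ge\theta^2J^*E((r,\infty))(T-s)^{-1}J.
\]
Hence $G_Y(s)\ge\theta^2J^*G(s)J$, and $Y$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prim}]
Guess the function $\delta$ of Lemma \ref{budget} and the critical points at which the exception occurs. At such a point, normalized as above, guess $r$ and $R$. Restrict to the Borel subset of $X$ on which $S$ is compact and positive with finite dimensional kernel. View $Y$ as an element of the unit ball of $\mathcal B(H)$ with the weak operator topology. Goodness is a Borel condition on $(\omega,Y)$, so Lemma \ref{kernel} and Theorem \ref{AK} select a good $Y$ in a Borel way.

For a rational $\theta\in(0,1]$ let $W=\{v+\theta Yv:v\in F\}$, and let $S'=S_W\oplus S_{W^\perp}$ on $H_0\oplus F$. The operator $S-S'$ has finite rank and trace zero, and $\|S-S'\|_1\to0$ as $\theta\to0$. Guess $\theta$ so small that $S_W>r$ and $\|S-S'\|_1\le\min_{[r,R]}\delta$. Then $S'$ is injective, because $\ker S_{W^\perp}=\ker T\cap W^\perp=\{0\}$. Put
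\[
\kappa(t)=\tr(S-t)_+-\tr(S'-t)_+\quad(t>0),\qquad\kappa(t)=0\quad(t\le0).
\]
We have $0\le\kappa\le\|S-S'\|_1$, and $\kappa=0$ on $[R,\infty)$. With $Q_t=E_S(\{0\}\cup(t,\infty))$, the inequality $\tr(S'-t)_+\ge\tr Q_t(S'-t)$ gives
\[
\kappa(t)\le t\dim\ker T+\tr Q_t(S-S')\longrightarrow0\qquad\text{as }t\downarrow0.
\]
So $\kappa$ is continuous. The compression $((S-s)^{-1})_W$ is congruent to $G_{\theta Y}(s)$, and $G_{\theta Y}(s)\ge\theta^2G_Y(s)$. By \eqref{inertia}, for a.e.\ $s\in(0,r)$,
\[
\kappa'(s)=\dim W+n_+(S_{W^\perp}-s)-n_+(S-s)=n_-(G_{\theta Y}(s))\le n_-(G_Y(s)).
\]
Hence $\kappa\le\delta$ on $(0,r]$ by \eqref{good}, and therefore everywhere.

Replace the vectors $g_j$ lying in $H_0\oplus F$ by eigenbases of $S_W$ and $S_{W^\perp}$, and replace $\delta$ by $\delta-\kappa$. In $\lambda$ the eigenvalues of $S$ are replaced by those of $S'$. This preserves \eqref{jump} and all the conditions that held before, and $0$ is no longer a term of $\lambda$. If needed, we do the same at the other critical point. The two modifications involve disjoint parts of the spectrum. The triple is now admissible, and Theorem \ref{d2d} applies.
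\end{proof}

\section{General case}\label{S4}

We prove the implication (i)$\Rightarrow$(ii) in a universal form.

\begin{theorem}\label{univ}
There is a Borel map $\Phi(T,d,a_-,a_+)$ into the unitary group, defined for all self-adjoint $T$, $d\in\R^\N$, and $a_\pm\in[-\infty,\infty]$, with the following property. If $d\in\D(T)$ and $U=\Phi(T,d,s_-(T),s_+(T))$, then $U^*TU$ has diagonal $d$.
\end{theorem}

Let $Z\subset\R$ be closed. The components of $\R\setminus Z$ are called \emph{gaps}. For a gap $G=(a,b)$ and $p,q\in\{0,1,\dots,\infty\}$ let
\[
T_G(p,q)=a\mathbf I_p\oplus T|_{\ran E(G)}\oplus b\mathbf I_q,\qquad d_G=(d_i)_{d_i\in G},
\]
where $\mathbf I_p$ is the identity in dimension $p$, and the multiplicity at an infinite endpoint is $0$. Let $Z_0$ be the countable set of points of $Z$ that are endpoints of gaps or terms of $d$. A family $(p_G,q_G)$ indexed by the gaps is \emph{balanced} if
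\begin{equation}\label{bal}
\dim\ker(T-t)=\#\{i:d_i=t\}+\sum_{\inf G=t}p_G+\sum_{\sup G=t}q_G\qquad\text{for all }t\in Z_0.
\end{equation}

\begin{lemma}\label{cut}
Let $d\in\D(T)$. There are $t_\pm\in\Q\cup\{s_\pm(T)\}$ such that for $Z=\sigma_e(T)\setminus(t_-,t_+)$ we have $E(Z\setminus Z_0)=0$, and there is a balanced family for which each pair $(T_G(p_G,q_G),d_G)$ is either primitive, or a finite matrix together with one of its diagonals.
\end{lemma}

Here $(t_-,t_+)$ is empty if $t_-\ge t_+$.

\begin{proof}
Take a basis $(u_i)$ with diagonal $d$, and define $\Delta$ by \eqref{k}. Let
\[
N=\{\gamma\in\sigma_e(T):\Delta(\gamma)>0\},\qquad\gamma_-=\inf(N\cup\{s_-(T)\}),\qquad\gamma_+=\sup(N\cup\{s_+(T)\}).
\]
The infimum is attained, since the limit of a strictly decreasing sequence in $\sigma(T)$ is at least $s_-(T)$. If $\gamma_-\notin N$, let $t_-=\gamma_-=s_-(T)$. If $\gamma_-\in N$, take a rational $t_-<\gamma_-$ with $\Delta>0$ on $[t_-,\gamma_-]$, so that $\sigma_e(T)$ misses $[t_-,\gamma_-)$. Define $t_+$ symmetrically. Then $N\subset(t_-,t_+)$, and hence $\Delta=0$ on $Z$.

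Let $t\in Z$. By \eqref{k}, $\mu_i$ is carried by $(-\infty,t]$ if $d_i\le t$, and by $[t,\infty)$ if $d_i\ge t$. Consequently $u_i$ is an eigenvector if $d_i\in Z$, and $\mu_i$ is carried by $\overline G$ if $d_i$ is in a gap $G$. This gives $E(Z\setminus Z_0)=0$. Moreover, the closed spans of $\{u_i:d_i<t\}$ and $\{u_i:d_i\le t\}$ lie between $\ran E((-\infty,t))$ and $\ran E((-\infty,t])$, so they reduce $T$. Therefore $\overline{\spa}\{u_i:d_i\in G\}$ reduces $T$, and the restriction has the form $T_G(p_G,q_G)$ for a balanced family. On $G$ the function \eqref{k} of this piece equals $\Delta$.

Let $G=(a,b)$ carry an infinite dimensional piece. If $G\cap\sigma_e(T)\subset N$, then every point of the essential spectrum of the piece is $a$, $b$, or a point of $G$ where $\Delta>0$. So the piece is primitive.

Otherwise $G$ contains $(t_-,t_+)$ and a point $\gamma_0\in\sigma_e(T)$ with $\gamma_-<\gamma_0<\gamma_+$. If $a$ is an eigenvalue of $T$ of infinite multiplicity, increase $p_G$ to $\infty$, and treat $q_G$ likewise. This preserves \eqref{bal}. Let $\alpha,\beta$ refer to the enlarged piece. If $\gamma_-\in N$, then $\gamma_-\in G$ and $\alpha\in\{a,\gamma_-\}$. If $\gamma_-\notin N$, then $a=\gamma_-=s_-(T)$. In this case $T$ is unbounded below or $a\in\sigma_r(T)$, and so $\alpha=a$. The same holds for $\beta$. Thus $\alpha<\gamma_0<\beta$, and the sequence $(u_i)_{d_i\in G}$ satisfies (P1) and (P2).
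\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We work on the standard Borel space of quadruples $(T,d,a_-,a_+)$. Guess $t_\pm\in\Q\cup\{a_\pm\}$, and enumerate the gaps of $Z$ by the first rational number that they contain. For each gap $G$ and each $(p,q)$ we make an attempt for the pair $(T_G(p,q),d_G)$. In infinite dimensions we use Theorem \ref{prim}. In finite dimensions the bases with a given diagonal form a compact set, and we use Theorem \ref{AK}. Call $(p,q)$ \emph{successful} for $G$ if the attempt succeeds. This is a Borel condition.

We must select a balanced family of successful pairs. Define the \emph{reduction} of $(p,q)$ by replacing an entry with $0$ if it is finite and the corresponding endpoint of $G$ is an eigenvalue of infinite multiplicity. A family is balanced if and only if its reduction is. For each gap only finitely many reductions are compatible with \eqref{bal}, and each equation \eqref{bal} involves at most two gaps. Hence the balanced families of reductions of successful pairs form a compact subset of a countable product of countable discrete spaces. Theorem \ref{AK} selects one whenever there is one. For each gap we then take the first successful pair with the selected reduction.

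Split each $\ker(T-t)$, $t\in Z_0$, measurably into orthogonal summands of the dimensions occurring in \eqref{bal}. A basis of the first summand provides the vectors $u_i$ with $d_i=t$. The other summands identify the operators $T_G(p_G,q_G)$ with restrictions of $T$ to mutually orthogonal subspaces, to which we transfer the bases found above. This defines an attempt.

If $d\in\D(T)$ and $a_\pm=s_\pm(T)$, then by Lemma \ref{cut} the attempt succeeds for some guess. After merging, let $\Phi e_i=u_i$ where the attempt succeeds, and let $\Phi=\mathbf I$ elsewhere.
\end{proof}

Composing $\Phi$ with $\omega\mapsto(T,f,s_-(T),s_+(T))$ proves (i)$\Rightarrow$(ii) in Theorem \ref{main}. The implication (ii)$\Rightarrow$(iii) holds because success is a measurable condition.

\section{Ill-founded case}\label{S5}

Both remaining proofs rest on the fact that a diagonal can detect a decreasing sequence of eigenvalues.

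\begin{lemma}\label{test}
Suppose that $\ran E((-\infty,q))$ is a proper infinite dimensional subspace of $H$ with an orthonormal basis of eigenvectors. Let $f$ be the list of their eigenvalues.
\begin{enumerate}[(a)]
\item If a subsequence satisfies $f_{i_k}>\gamma$, $f_{i_k}\to\gamma$, and $\sum_k(f_{i_k}-\gamma)=\infty$, then $f\in\D(T)$.
\item Suppose that each value occurs finitely often in $f$, and let $(u_i)$ be a basis with diagonal $f$. Then the set $M=\{f_i:u_i\text{ is not an eigenvector}\}$ is nonempty and has no least element.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an orthonormal basis of $\ran E([q,\infty))$ in the domain of $T$. Split $(f_{i_k})$ into subsequences $d$ with $\sum(d_i-\gamma)=\infty$, one for each vector $g$ of this basis. Let $\lambda$ consist of $d$ and $x=\langle Tg,g\rangle$. Put $\delta(t)=(x-t)_+$ for $t>\gamma$, and $\delta(t)=0$ for $t\le\gamma$. The triple $(\lambda,d,\delta)$ is admissible. By Theorem \ref{d2d}, the closed span of $g$ and the eigenvectors corresponding to $d$ has a basis with diagonal $d$. These bases and the unused eigenvectors form a basis with diagonal $f$.

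(b) If all $u_i$ were eigenvectors, they would lie in a proper subspace. So $M\ne\emptyset$. Suppose that $c=\min M$. The vectors $u_i$ with $f_i<c$ are eigenvectors, and they span $\ran E((-\infty,c))$ since the multiplicities are finite. Hence for $f_i=c$ the measure $\mu_i$ is carried by $[c,\infty)$ and has mean $c$. So $u_i$ is an eigenvector, contrary to $c\in M$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{main}]
By symmetry it suffices to consider $s_-$, and we may restrict to the measurable set where $T$ is bounded below. Let $s'$ be the infimum of those points $\max(\sigma_e(T)\cap(-\infty,r])$, $r\in\Q$, which exist and belong to $\sigma_r(T)$. The function $s'$ is measurable, $s_-\le s'$, and
\begin{equation}\label{sprime}
\text{if $s_-<s'$, then $s_-$ is the limit of a strictly decreasing sequence in $\sigma_e(T)$.}
\end{equation}
For $q\in\Q$ let $X_q$ be the measurable set where $q<s'$, $E([q,\infty))\ne0$, and $E((-\infty,q))$ has infinite rank. By \eqref{sprime},
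\[
\{s_-<t\}=\{s'<t\}\cup\bigcup_{q\in\Q,\ q<t}\big(X_q\cap\{s_-<q\}\big).
\]
Let $X_q'$ be the measurable part of $X_q$ where $\ran E((-\infty,q))$ is spanned by the eigenspaces at the points $\max(\sigma(T)\cap(-\infty,r])$, $r\in\Q$, $r<q$. On $X_q\setminus X_q'$ the spectrum below $q$ is not well ordered, so $s_-<q$ there.

On $X_q'$ let $f$ be a measurable list of the eigenvalues below $q$, and let $f=0$ elsewhere. Consider a point of $X_q'$. If $s_-\ge q$, then $f\notin\D(T)$ by Lemma \ref{test}(b). If $s_-<q$, then by \eqref{sprime} there are cluster points of $f$ decreasing strictly to $s_-$. Taking sufficiently many terms near each of them, we get a subsequence as in Lemma \ref{test}(a), and so $f\in\D(T)$. By (iii) the set $X_q'\cap\{s_-<q\}$ is measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We may replace $[0,1]$ by the Borel isomorphic space $\N^\N$. There is a closed set $C\subset\N^\N\times\N^\N$ with all sections $C_\omega$ nonempty that contains the graph of no Borel function on $\N^\N$, see \cite[18.17]{kec}. Let $\mathcal T_\omega$ be the tree of finite sequences $s$ such that some $(\omega',b)\in C$ satisfies $\omega'|n=\omega|n$ and $b|n=s$, where $n$ is the length of $s$. This tree is a Borel function of $\omega$, and $C_\omega$ is its set of infinite branches.

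We embed the Kleene-Brouwer order in the line. Choose nondegenerate closed intervals $J_s$ such that $J_\emptyset=[0,1]$, and $J_{s1},J_{s2},\dots$ are disjoint, run from left to right, and lie in the left half of $J_s$. The numbers $c_s=\max J_s$ are distinct. Let $f(\omega)$ list the numbers $c_s$, $s\in\mathcal T_\omega$, in a fixed order, with $c_s$ repeated $\lceil1/|J_s|\rceil$ times. Put
\[
T(\omega)=\operatorname{diag}(2,f_1(\omega),f_2(\omega),\dots).
\]
Along a branch the numbers $c_s$ decrease to a limit $\gamma$, and $c_s-\gamma\ge|J_s|/2$. Hence $f(\omega)\in\D(T(\omega))$ by Lemma \ref{test}(a) with $q=3/2$.

Suppose that a Borel field $A$ as in the theorem exists. The set $M_\omega$ of values $f_i(\omega)$ such that $A(\omega)e_i\ne f_i(\omega)e_i$ depends on $\omega$ in a Borel way. By Lemma \ref{test}(b), always taking the first available node, we obtain Borel functions $s^n(\omega)\in\mathcal T_\omega$ with $c_{s^1}>c_{s^2}>\cdots$. If $s^n$ extends a node $s$ for all large $n$, then it eventually extends it properly, and its next coordinate is nonincreasing and so eventually constant. By induction $s^n(\omega)$ converges coordinatewise to a branch of $\mathcal T_\omega$. This branch is a Borel function of $\omega$, contrary to the choice of $C$.
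\end{proof}

\section{Applications}\label{S6}

\subsection{Fields that admit selectors}
We begin by checking the criterion in the cases listed in the introduction.

\begin{proof}[Proof of Corollary \ref{cases}]
It suffices to consider $s_-$ on the set where $T$ is bounded below. In case (a), $s_-=s'$ by \eqref{sprime}. Case (b) is trivial. In case (c), $s_-=\min\sigma(T)$. For (d), the set of self-adjoint $T$ such that $\sigma_r(T)$ meets $(-\infty,t)$ is the projection of a Borel set. It is therefore analytic, and hence universally measurable \cite[Theorem 21.10]{kec}. Its preimage in $X$ belongs to the complete $\sigma$-algebra.
\end{proof}

On standard Borel spaces the criterion is a uniform bound. Let $\rho_-(T)$ be the order type of $\sigma(T)\cap(-\infty,s_-(T))$, and let $\rho_+(T)=\rho_-(-T)$. These are countable ordinals.

\begin{proposition}
If the ordinals $\rho_\pm(T(\omega))$, $\omega\in X$, are bounded by a countable ordinal, then conditions (i)--(iii) of Theorem \ref{main} hold. The converse is true when $X$ is a standard Borel space.
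\end{proposition}

\begin{proof}
Where $T$ is bounded below, define measurable functions $t_\xi$ for countable ordinals $\xi$. Let $t_0=\min\sigma(T)$, and take suprema at limit ordinals. Let $t_{\xi+1}=t_\xi$ if $t_\xi\in\sigma_r(T)\cup\{\infty\}$, and $t_{\xi+1}=\inf(\sigma(T)\cap(t_\xi,\infty))$ otherwise. Then $t_\xi=s_-(T)$ as soon as $\xi\ge\rho_-(T)$. This gives the first assertion.

Conversely, let $s_-$ be Borel. Declare $(\omega,t)\prec(\omega,t')$ if $t,t'\in\sigma(T(\omega))$ and $t<t'<s_-(T(\omega))$. This is a well-founded Borel relation on $X\times\R$. Every such relation has countable rank \cite[Theorem 31.1]{kec}, which bounds $\rho_-$. The same argument applies to $\rho_+$.
\end{proof}

\subsection{The Schur-Horn problem in algebras of type I$_\infty$}
Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $\mathfrak M=L^\infty(X,\mu,\mathcal B(H))$. Let $\mathcal A$ be the maximal abelian subalgebra of fields that are diagonal in the basis $(e_i)$. The conditional expectation $E_{\mathcal A}$ takes the diagonal in each fiber.

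\begin{theorem}\label{vn}
Let $T\in\mathfrak M$ be self-adjoint. An element $f\in\mathcal A$ equals $E_{\mathcal A}(U^*TU)$ for some unitary $U\in\mathfrak M$ if and only if $f(\omega)\in\D(T(\omega))$ for $\mu$-a.e.\ $\omega$.
\end{theorem}

\begin{proof}
Necessity holds fiberwise. For sufficiency apply Corollary \ref{cases}(d) to the completion of $\mu$, which defines the same algebra $\mathfrak M$.
\end{proof}

For fibers with finite spectrum the sets $\D(T(\omega))$ are described in \cite{bj0}, and Theorem \ref{vn} becomes the statement conjectured at the end of \cite{bs}. This almost everywhere form can also be deduced from the Jankov-von Neumann uniformization theorem \cite[Theorem 18.1]{kec}, which enlarges the $\sigma$-algebra. Corollary \ref{cases}(a) gives the conjecture in the stronger form of Theorem \ref{BS}, at every point of an arbitrary measurable space. Theorem \ref{counter} shows that for general self-adjoint fields the two forms differ.

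\end{document}
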